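# On the secretary problem with finite memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the expected rank secretary problem when at most $m$ earlier candidates can be kept for comparison. The limiting risk is $3.8695\ldots$ for unlimited memory, and Rubin and Samuels obtained about $7.4$ for $m=1$. We prove that with $m$ memory cells the limiting risk exceeds $3.8695\ldots$ by an amount of exact order $m^{-3}$. The upper bound is attained by rules which remember nothing except the stored candidates. The lower bound holds even if the results of all past comparisons may be recorded. The same exponent is obtained for a family of losses growing like any positive power of the rank. The rules are constructed in a Poisson limit model and then transferred to finite sequences.

## 1. Introduction

This paper deals with the secretary problem for an observer with limited memory. Candidates with i.i.d. uniform values $Y_1,\dots,Y_n\in(0,1)$ appear one at a time, and small values are good. The values are hidden, and only comparisons are observed. Exactly one candidate has to be accepted, at the moment of its arrival. If $R_i$ is the rank of $Y_i$ among all $n$ values, the risk of a stopping rule $\tau$ is

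$$E\,q(R_\tau),\qquad q(k)=\frac{\Gamma(k+\alpha)}{\Gamma(k)},\tag{1.1}$$

where $\alpha>0$ is fixed. The main case is $\alpha=1$, where (1.1) is the expected rank.

An *$m$-cell rule* has $m$ cells, each of which holds one earlier candidate. If the first candidate is rejected, it is put into all cells. At step $i\ge2$ the current candidate is compared with the content of each cell. Knowing only $n$, $i$ and these $m$ results, the rule either accepts or refills the cells. In refilling, each cell receives the current candidate or the previous content of some cell. Candidate $n$ is accepted if it is reached. An *$m$-cell rule with notes* may in addition use the results of all earlier comparisons. Randomization does not lower the minimal risk in either class.

Denote the minimal risks of the two classes by $V_n(m)$ and $W_n(m)$, and the minimal risk with unlimited memory by $V_n$. Then $V_n\le W_n(m)\le V_n(m)$, and $V_n$ has a finite limit $V$. The problem is to find how much a memory of size $m$ costs. We show that, for all $m\ge1$,

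$$V+\frac{c}{m^3}\le\liminf_{n\to\infty}W_n(m)\le\limsup_{n\to\infty}V_n(m)\le V+\frac{C}{m^3}.\tag{1.2}$$

Throughout, $c$ and $C$ are positive constants which depend only on $\alpha$ and may change from line to line. We write $a\asymp b$ if $cb\le a\le Cb$.

The expected rank problem goes back to Lindley (1961). Chow, Moriguti, Robbins and Samuels (1964) proved that $V=3.8695\ldots$ for $\alpha=1$. General losses were treated by Mucci (1973), and the continuous time model is due to Gianini and Samuels (1976). The optimal rule uses relative ranks of unbounded size. Rubin and Samuels (1977) introduced the finite-memory problem. They discovered that a single cell keeps the expected rank bounded, and derived the value of about $7.4$. We know of no determination of the cost of memory between these two extremes. The obvious combination keeps the $m$ best candidates and changes to a one-cell rule when these no longer suffice. It gives only the bound $V+O(1/m)$.

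Recent work on memory restrictions concerns other models. Qiao and Zhang (2025) treat the $k$-choice problem with the sum of the values as reward, and Gnedin and Carreira (2026) treat memoryless rules when the values are observed. Three ideas in our construction have precedents in the theory of algorithms. Stored items with rank counters were used by Munro and Paterson (1980). Keeping the best items of samples of geometrically decreasing size appears in Gupta and Zane (2003). Encoding bits by the stored items themselves is a device from implicit data structures [Munro (1986)].

The proof of (1.2) proceeds as follows. Section 2 writes the excess risk as a sum of costs of wrong decisions and provides a one-cell rule for the last candidates. Section 3 describes the Poisson limit model and its optimal thresholds. These two sections contain essentially known material. In Section 4 we show that the thresholds can be replaced, at a cost of order $m^{-3}$, by $O(m)$ stored candidates which become sparser at larger ranks. Section 5 transfers this rule to finite sequences and removes the need for notes. Section 6 gives the lower bound and the main result, Theorem 6.2.

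## 2. Stopping rules for finite sequences

Let $K_i$ be the rank of $Y_i$ among $Y_1,\dots,Y_i$. The $K_i$ are independent, and $K_i$ is uniform on $\{1,\dots,i\}$. All rules considered here are stopping times for $(K_i)$. The *current rank* of a candidate is its rank among those seen so far. Candidate $i$ beats an earlier candidate of current rank $a$ if and only if $K_i\le a$, and in that case this rank becomes $a+1$.

The $k$th smallest of $i$ uniform variables has $\alpha$th moment $q(k)/q(i+1)$. Since order statistics are independent of ranks,

$$E[q(R_i);\tau=i]=q(n+1)\,E[Y_i^\alpha;\tau=i]=E[y_i(K_i);\tau=i],\qquad y_i(k):=\frac{q(n+1)}{q(i+1)}\,q(k).\tag{2.1}$$

Let $u_i$ be the minimal risk with unlimited memory among rules with $\tau>i$. Then $u_0=V_n$ and

$$u_{n-1}=E\,y_n(K_n),\qquad u_{i-1}=E\min\{y_i(K_i),u_i\},\quad 1\le i<n.\tag{2.2}$$

**Proposition 2.1 (Cost of wrong decisions).** *For every stopping time $\tau\le n$,*

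$$E\,q(R_\tau)-V_n=E\sum_{i<n}\rho_i,\qquad \rho_i:=(y_i(K_i)-u_i)^+1_{\{\tau=i\}}+(u_i-y_i(K_i))^+1_{\{\tau>i\}}.$$

*Proof.* For $i<n$,

$$y_i(K_i)1_{\{\tau=i\}}+u_i1_{\{\tau>i\}}=\min\{y_i(K_i),u_i\}1_{\{\tau\ge i\}}+\rho_i.$$

The first term on the right has expectation $u_{i-1}P(\tau>i-1)$. Sum over $i$ and use $E[y_n(K_n);\tau=n]=u_{n-1}P(\tau>n-1)$. ∎

The next rule uses the restarting idea of Rubin and Samuels (1977).

**Proposition 2.2 (A rule with one cell).** *There is a constant $A=A(\alpha)$ such that, for every $N\ge1$, some one-cell rule for $N$ candidates satisfies $EY_\tau^\alpha\le AN^{-\alpha}$.*

*Proof.* Put $p=2^{-\alpha}/6$. If $N<2/p$, accept the first candidate. Otherwise let $l=\lfloor pN\rfloor$ and $L=\lfloor N/2\rfloor$. Store the best of the first $l$ candidates, and accept the first of the next $L-l$ which beats it. With probability $l/L\le3p$ there is none. In that case start afresh on the remaining $N-L\ge N/2$ candidates.

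The minimum of $l$ uniform variables has $\alpha$th moment at most $\Gamma(1+\alpha)l^{-\alpha}$. Hence $b_N=N^\alpha EY_\tau^\alpha$ satisfies

$$b_N\le\Gamma(1+\alpha)(2/p)^\alpha+\tfrac12b_{N-L},\qquad N\ge 2/p,$$

and is therefore bounded. ∎

Apply this rule to the last $n-i$ candidates. No rule with $\tau>i$ does better than their minimum, so (2.1) gives

$$\frac{q(1)\,q(n+1)}{q(n-i+1)}\le u_i\le\frac{A\,q(n+1)}{(n-i)^\alpha}.\tag{2.3}$$

## 3. The Poisson limit and its optimal thresholds

Let $\Pi$ be a Poisson process on $(0,1]\times\mathbb N$ with intensity $dt/t$ on each line $(0,1]\times\{k\}$. Since the $K_i$ are independent and uniform, for every $\varepsilon>0$ and $L\in\mathbb N$,

$$\sum_{i=1}^n\delta_{(i/n,K_i)}\xrightarrow{d}\Pi\qquad\text{on }[\varepsilon,1]\times\{1,\dots,L\}.\tag{3.1}$$

In the limit model, accepting the point $(t,k)$ costs $y(t,k)=t^{-\alpha}q(k)$. Define

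$$t_k=\prod_{j\ge k}\Bigl(1+\frac{\alpha+1}{j}\Bigr)^{-1/(j+\alpha)},\qquad \kappa(t)=\#\{k\ge1:t_k\le t\},\qquad V=q(1)\,t_1^{-\alpha}.$$

Put $v(t)=V$ for $t\le t_1$, and

$$v(t)=\frac{t^{-\alpha}q(k)}{\alpha+1}\Bigl(1+\alpha\,(t/t_k)^{k+\alpha}\Bigr),\qquad t_k\le t\le t_{k+1}.$$

We have $q(k+1)=(1+\alpha/k)q(k)$ and $\sum_{j\le k}q(j)=(k+\alpha)q(k)/(\alpha+1)$. These identities show that $v$ is continuous on $[0,1)$, that

$$y(t,k)\le v(t)\le y(t,k+1)\qquad\text{for }t_k\le t\le t_{k+1},\tag{3.2}$$

and that

$$v'(t)=\frac1t\sum_{k\ge1}\bigl(v(t)-y(t,k)\bigr)^+,\qquad v(1-)=\infty.\tag{3.3}$$

Let $\tau^*$ be the time of the first point $(t,k)$ with $k\le\kappa(t)$, and put

$$\pi_k=P(\tau^*\ge t_k)=\prod_{j<k}(t_j/t_{j+1})^j.$$

Since $\log(t_{k+1}/t_k)=(\alpha+1)k^{-2}+O(k^{-3})$ and $q(k)\asymp k^\alpha$,

$$t_{k+1}-t_k\asymp k^{-2},\quad 1-t_k\asymp k^{-1},\quad \pi_k\asymp k^{-\alpha-1},\quad q(k+1)-q(k)\asymp k^{\alpha-1}.\tag{3.4}$$

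The following convergence is classical [cf. Mucci (1973)]. We include the short argument.

**Proposition 3.1 (Convergence of the continuation risks).** *For every $b<1$, we have $u_{\lfloor tn\rfloor}\to v(t)$ uniformly on $[0,b]$. In particular, $V_n\to V$.*

*Proof.* By (2.2), $u_i-u_{i-1}=i^{-1}\sum_{k\le i}(u_i-y_i(k))^+$. By (2.3), the $u_i$ with $i\le bn$ are uniformly bounded, so the number of nonzero terms is bounded. All terms vanish if $i/n$ is sufficiently small. Thus the increments are $O(1/n)$.

Every subsequence therefore has a further subsequence converging locally uniformly on $[0,1)$ to a positive solution $\tilde v$ of (3.3). The boundary condition follows from the lower bound in (2.3). The function $w=t^\alpha\tilde v$ solves

$$tw'=\Phi(w),\qquad \Phi(w)=\alpha w+\sum_k(w-q(k))^+.$$

Hence $-\log t=\int_{w(t)}^\infty dx/\Phi(x)$. This determines $w$, so $\tilde v=v$. ∎

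For a stopping time $\sigma$ which selects a point of $\Pi$, write $y_\sigma$ for the cost of that point.

**Proposition 3.2 (Cost of stopping too early).** *If $\sigma\le\tau^*$ and $b<1$, then*

$$E[y_\sigma;\sigma<b]+v(b)P(\sigma\ge b)=V+E[(y_\sigma-v(\sigma))^+;\sigma<b].$$

*Proof.* All points before $\sigma$ have $y(t,k)\ge v(t)$. By (3.3) and the compensation formula,

$$E\,v(\sigma\wedge b)-V=E\sum_{(t,k)\in\Pi,\ t\le\sigma\wedge b}(v(t)-y(t,k))^+=E[(v(\sigma)-y_\sigma)^+;\sigma<b].$$

Add $E[y_\sigma-v(\sigma);\sigma<b]$ to both sides. ∎

## 4. Stopping of the Poisson process with few markers

A *marker* is a candidate kept for later comparisons. In the limit model its current rank $a(t)$ increases by one at each point $(t,k)$ with $k\le a(t-)$. Thus $a$ is a Yule process in the time scale $\log t$. Given $a(s)=a$, the variable $a(t)$ is a sum of $a$ independent geometric variables on $\{1,2,\dots\}$ with parameter $s/t$. In particular,

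$$E\,a(1)^r\le C_r(a/s)^r,\qquad r>0.\tag{4.1}$$

Let $h$ be a large integer and put $J=\lceil2\log_2h\rceil$. Define

$$k_j=2^jh,\qquad T_j=t_{k_j}\qquad(0\le j\le J),$$

$$s_j=2^{-j-3},\qquad d_j=\lceil2^{j/4}\rceil,\qquad N_j=\lceil h/d_j\rceil\qquad(0\le j<J).$$

We take $h$ so large that $T_0>1/2$ and all $d_j\le h$. Then $h\le N_jd_j\le2h$.

The *markers of level $j$* are the candidates with current ranks $d_j,2d_j,\dots,N_jd_j$ at time $s_j$. Denote their later ranks by $a_{j,1}(t)<\dots<a_{j,N_j}(t)$, and put $a_{j,0}=0$. These processes are defined up to time $1$, regardless of stopping. The total number of markers is $\sum_jN_j\le Ch$.

The *marker rule* $\tau$ is defined as follows.

* Before time $T_0$, accept a point $(t,k)$ if $k\le\kappa(t)$.
* For $T_j\le t<T_{j+1}$, the *active marker* is the first marker of level $j$ with $a_{j,l}(t-)\ge\kappa(t)$, or the last marker of level $j$ if there is none. Accept a point if it beats the active marker.
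* If nothing is accepted before $T_J$, put $\tau=\infty$ and pay $A(1-T_J)^{-\alpha}$.

Let $\mathcal R(h)$ be its expected cost.

**Theorem 4.1 (Risk of the marker rule).** *For all sufficiently large $h$, we have $\mathcal R(h)\le V+Ch^{-3}$.*

*Proof.* We first show that the markers reach far enough. Let $B$ be the event that $a_{j,N_j}(1/2)<2k_j$ for some $j$. For a given $j$, its probability is at most $P(X\ge h)$, where $X$ is binomial with parameters $2k_j-1$ and $2s_j$. Since $EX\le h/2$, we have $E2^X\le e^{h/2}$. Hence

$$P(B)\le J(e/4)^{h/2}.$$

The cost of the rule is at most $A(1-T_J)^{-\alpha}+C\max_ja_{j,N_j}(1)^\alpha$. By (3.4) and (4.1), its second moment is bounded by a power of $h$. By the Cauchy–Schwarz inequality, $B$ contributes $O(h^{-3})$ to $\mathcal R(h)$.

Put $\sigma=\tau\wedge\tau^*$. On $[T_j,T_{j+1})$ we have $k_j\le\kappa(t)<2k_j$. Outside $B$, the marker rule therefore accepts every point before $T_J$ which $\tau^*$ would accept, so $\tau$ and $\sigma$ agree before $T_J$. The terminal payment outside $B$ contributes at most

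$$A(1-T_J)^{-\alpha}\pi_{k_J}\le C/k_J\le Ch^{-3}.$$

Proposition 3.2 now gives

$$\mathcal R(h)\le V+Ch^{-3}+E[(y_\sigma-v(\sigma))^+;\sigma<T_J].\tag{4.2}$$

We split the last term according to the gap between markers which contains $\kappa$. Let $H_{j,l}$ be the set of $t\in[T_j,T_{j+1})$ such that

$$t\le\sigma\qquad\text{and}\qquad a_{j,l-1}(t-)<\kappa(t)\le a_{j,l}(t-).$$

By the compensation formula, the last term of (4.2) equals $\sum_{j<J}\sum_{l\le N_j}EI_{j,l}$, where

$$I_{j,l}=\int_{H_{j,l}}\ \sum_{\kappa(t)<k\le a_{j,l}(t-)}\bigl(y(t,k)-v(t)\bigr)\frac{dt}{t}.$$

Fix $j$ and $l$. The gap $a_{j,l}-a_{j,l-1}$ is nondecreasing in time. Let $D$ be its value at time $1$. By (3.2) and (3.4), the integrand is at most

$$CD^2k_j^{\alpha-1}(1+D/k_j)^\alpha.$$

Next we bound the length of $H_{j,l}$. If $t\in H_{j,l}$, then both ends of the gap stay fixed on $[t,\sigma\wedge T_{j+1})$. Indeed, a point which moves the lower end has $k\le\kappa$ and is accepted by $\tau^*$. The active marker therefore keeps an index of at least $l$, and a point which moves the upper end is accepted by $\tau$. So $\kappa$ takes at most $D$ values on $H_{j,l}$. By (3.4), this set has length at most $CDk_j^{-2}$. It is empty unless $\tau^*\ge T_j$. Consequently,

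$$I_{j,l}\le Ck_j^{\alpha-3}D^3(1+D/k_j)^\alpha\,1_{\{\tau^*\ge T_j\}}.\tag{4.3}$$

Conditioning on $\{\tau^*\ge T_j\}$ removes the intensity of $\Pi$ on the deterministic set $\{(t,k):t<T_j,\ k\le\kappa(t)\}$ and changes nothing else. Under this conditioning, a gap of size $d$ grows at rate at most $d/t$. It is thus dominated by a Yule process started from $d_j$ at time $s_j$. Apply (4.1) with $r=3$ and $r=3+\alpha$. As $d_j/s_j\le8k_j$, we obtain from (4.3) that

$$EI_{j,l}\le Ck_j^{\alpha-3}\,\pi_{k_j}\,(2^jd_j)^3\le Ch^{-4}2^{-j}d_j^3.$$

Since $N_j\le2h/d_j$,

$$\sum_{j,l}EI_{j,l}\le Ch^{-3}\sum_j2^{-j}d_j^2\le Ch^{-3}\sum_{j\ge0}2^{-j/2}.$$

Together with (4.2), this proves the theorem. ∎

## 5. Approximation by rules with finitely many cells

The *discrete marker rule* for $n$ candidates is the rule of Section 4 with time $t=i/n$. The markers of level $j$ are chosen at the end of step $\lfloor s_jn\rfloor$. The steps with $i<T_Jn$ form the *main phase*. If nothing is accepted there, the rule of Proposition 2.2 is applied to the remaining candidates.

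To find the active marker one needs the current ranks of the markers. A rule without notes has no counters for them. We show that $O(h)$ bits of information suffice, and that cells can carry these bits.

**Proposition 5.1 (Elimination of notes).** *There is a constant $C_0$ with the following property. For each sufficiently large fixed $h$ and all large $n$, there is a rule without notes and with at most $C_0h$ cells such that:*

(a) *it agrees with the discrete marker rule with probability tending to $1$ as $n\to\infty$;*

(b) *it always acts as the discrete marker rule does before step $T_0n$ and after the main phase;*

(c) *for $T_j\le i/n<T_{j+1}$, it accepts only candidates which beat the last marker of level $j$.*

*Proof.* We use $2h$ cells for a sorted list of the $2h$ best candidates so far. Comparison with the list shows where a new candidate has to be inserted. The list determines all decisions before step $T_0n$. The markers are copied from it into cells of their own at the prescribed steps. One further cell is the *threshold cell*. For $T_j\le i/n<T_{j+1}$, a candidate is accepted if it beats both the threshold cell and the last marker of level $j$. The final phase needs only one cell. This gives (b) and (c). It remains to put the active marker into the threshold cell.

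Let $S_j$ be the set of current ranks of markers of level $j$ which are smaller than $2k_j$. These ranks belong to the first $|S_j|$ markers of that level. Their initial values are deterministic, and $S_j$ can be updated from the results of comparing each new candidate with the markers. The index of the active marker is

$$\min\bigl\{N_j,\ 1+\#\{a\in S_j:a<\kappa(i/n)\}\bigr\}.$$

The number of possible sets $S_j$ is at most

$$\sum_{r\le N_j}\binom{2k_j}{r}\le(2ek_j/N_j)^{N_j}\le(2e\,2^jd_j)^{N_j}.$$

Thus the *record* $(S_0,\dots,S_{J-1})$ can be encoded by $C\sum_j(j+1)N_j\le Ch$ bits.

Keep the best and the worst of the first $\lfloor\sqrt n\rfloor$ candidates in two *reference cells*. A bit is represented by a cell containing a copy of one or the other. A known bit can be written at any later step. Call a later step *readable* if its candidate lies between the two reference candidates. The rule recognizes such a step, and the comparisons made there reveal all stored bits.

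Besides the record we keep a *buffer* with one bit for each marker. At step $\lfloor\sqrt n\rfloor+1$ we write the initial record and set the buffer to zero. Every later step of the main phase which does not accept proceeds as follows.

1. If the step is readable, read the record and the buffer. Update the record by the comparison results in the buffer. From the updated record and the current comparison results, compute the active marker for the next step, if one is needed. Copy it into the threshold cell.
2. If the step is not readable, leave the record and the threshold cell unchanged.
3. In either case, overwrite the buffer with the indicators of the markers beaten by the current candidate. Markers not yet chosen receive the bit zero.

Each operation depends only on $n$, $i$ and the current comparisons. The total number of cells is $O(h)$.

Call a step *relevant* if its candidate beats some marker already chosen. Let $G_n$ be the event that, within the main phase, every step adjacent to a relevant step is readable. On $G_n$, only buffers equal to zero are overwritten unread. At every readable step the rule therefore computes the true sets $S_j$, and at every relevant step after $T_0n$ the threshold cell holds the active marker. At the other steps between $T_0n$ and $T_Jn$, both rules reject. So the two rules agree on $G_n$.

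Finally, let $Z_n$ be the $(2h)$th smallest of the first $\lfloor s_{J-1}n\rfloor$ values. The sequence $(nZ_n)$ is tight, and a relevant step $i$ satisfies $i>\lfloor s_{J-1}n\rfloor$ and $Y_i\le Z_n$. For such $i$ and large $n$, each of the steps $i\pm1$ is unreadable with probability $2/(\lfloor\sqrt n\rfloor+1)$, independently of $Y_i$. For any $x>0$, a union bound gives

$$P(G_n^c)\le P(nZ_n>x)+\frac{4x}{\lfloor\sqrt n\rfloor+1}.$$

Letting first $n\to\infty$ and then $x\to\infty$ proves (a). ∎

**Theorem 5.2 (Upper bound).** *For all $m\ge1$, we have $\limsup_nV_n(m)\le V+Cm^{-3}$.*

*Proof.* Fix a large $h$, and let $\tau_n$ be the rule of Proposition 5.1. At step $i$, a current rank $a$ increases by one with probability $a/i$. This multiplies the expectation of $\Gamma(a+r)/\Gamma(a)$ by $1+r/i$. All markers are chosen at times proportional to $n$. Hence the largest final rank $L_n$ of a marker has all its moments bounded uniformly in $n$.

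Choose $\varepsilon<\min(t_1,s_{J-1})$. For fixed $L$, the event $\{L_n\le L\}$ is determined by the restricted point process in (3.1). On this event, so are the decisions of the discrete marker rule in the main phase. These decisions are unchanged by small shifts of the points, provided that their times are distinct and avoid the finitely many times $s_j$ and $t_k$, $k\le k_J$. This condition holds almost surely for $\Pi$.

Use (3.1) and Proposition 5.1(a), and let $L\to\infty$. It follows that

$$y_{\tau_n}(K_{\tau_n})1_{\{\tau_n<T_Jn\}}\xrightarrow{d}y_\tau1_{\{\tau<T_J\}},\qquad P(\tau_n\ge T_Jn)\to P(\tau\ge T_J).$$

By Proposition 5.1(b) and (c), the random variables on the left are bounded by $CL_n^\alpha$. Their expectations therefore converge.

The values in the final phase are independent of the event that this phase is reached. By (2.1) and Proposition 2.2, the final phase contributes at most

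$$A\,q(n+1)\bigl(n(1-T_J)\bigr)^{-\alpha}P(\tau_n\ge T_Jn)$$

to the risk. Since $q(n+1)\sim n^\alpha$, we conclude that $\limsup_nE\,q(R_{\tau_n})\le\mathcal R(h)$.

For large $m$, take $h=\lfloor m/C_0\rfloor$ and apply Theorem 4.1. For the finitely many remaining $m$, Proposition 2.2 gives $\limsup_nV_n(m)\le A$, and we enlarge $C$. ∎

## 6. The lower bound and the exact order

The lower bound comes from the period in which the optimal threshold passes through the ranks between $6m$ and $12m$. With probability bounded away from zero, no candidate of such a rank arrives during this period to be stored. The candidates stored earlier are too few to resolve all these thresholds.

**Theorem 6.1 (Lower bound).** *For all $m\ge1$, we have $\liminf_nW_n(m)\ge V+cm^{-3}$.*

*Proof.* Put $M=6m$. Let $\tau$ be any deterministic $m$-cell rule with notes, and put $\Delta=E\,q(R_\tau)-V_n$. By Proposition 3.1, it suffices to show that $\Delta\ge cM^{-3}$ for all $n\ge n_0(m,\alpha)$.

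Let $i_k=\lceil t_kn\rceil$ for $k\ge1$ and $i_0=1$, and put $I_k=\{i:i_k\le i<i_{k+1}\}$. Proposition 3.1, (3.2) and (3.4) imply the following for large $n$ and $i\in I_k$:

$$y_i(r)-u_i\ge c(k+1)^{\alpha-1}\qquad(0\le k<2M,\ r\ge k+2),\tag{6.1}$$

$$u_i-y_i(k-1)\ge ck^{\alpha-1}\qquad(2\le k<2M).\tag{6.2}$$

Moreover, $y_i(r)-u_i\ge c$ for all $r\ge1$ if $i<t_1n/2$.

*Step 1: a good rule often reaches step $i_M$.* Call a step $i\in I_k$ *tempting* if $i\ge t_1n/2$ and $K_i\le k+1$. Let $F$ be the event that no step before $i_M$ is tempting. By (3.1),

$$P(F)\to\frac{t_1}{2t_M}\,\pi_M\ge c\pi_M.$$

Let $p_k$ be the probability that $\tau$ stops at a step in $I_k$ which is not tempting. Proposition 2.1 and the estimates above give

$$\Delta\ge c\sum_{k<M}(k+1)^{\alpha-1}p_k.$$

The event that no step in $[i_{k+1},i_M)$ is tempting is independent of the earlier steps. For large $n$, its probability is at most $2\pi_M/\pi_{k+1}$. Therefore

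$$P(F,\ \tau<i_M)\le C\pi_M\sum_{k<M}(k+1)^{\alpha+1}p_k\le C\pi_MM^2\Delta.$$

So either $\Delta\ge cM^{-2}$, and the proof is complete, or

$$P(\tau\ge i_M)\ge c\pi_M\ge cM^{-\alpha-1}.\tag{6.3}$$

*Step 2: after step $i_M$, errors cannot be avoided.* Condition on any history $K_1,\dots,K_{i_M-1}$ with $\tau\ge i_M$. Let $S$ be the set of current ranks of the stored candidates, so that $|S|\le m$. Call an integer $k\in[M,2M)$ *free* if $S$ contains none of $k-1,k,k+1$. At least $M-3m=M/2$ integers are free.

Let $\nu$ be the first step $i\ge i_M$ with $K_i\le3M$. It is independent of the given history. By (3.1) and (3.4), for $M\le k<2M$,

$$P(\nu\in I_k)\to(t_M/t_k)^{3M}\bigl(1-(t_k/t_{k+1})^{3M}\bigr)\ge c/M.$$

Thus, for large $n$, the step $\nu$ lies in some $I_k$ with $k$ free with probability at least $c$.

Condition further on $\nu=i\in I_k$, with $k$ free, and on all relative ranks before step $i$. Then $K_i$ is uniform on $\{1,\dots,3M\}$. If $\tau<i$, the rule has accepted a relative rank larger than $3M$, and (6.1) gives $\rho_\tau\ge cM^{\alpha-1}$.

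Suppose that $\tau\ge i$. The best $3M$ candidates and their ranks have not changed since step $i_M-1$. Any of them which is still stored has its rank in $S$. Hence no stored candidate has rank $k-1$, $k$ or $k+1$. The outcomes $K_i=k-1$ and $K_i=k+2$ therefore give identical comparison results, and the rule takes the same decision for both. Rejecting the first costs at least $cM^{\alpha-1}$ by (6.2). Accepting the second costs at least $cM^{\alpha-1}$ by (6.1). Each outcome has conditional probability $1/(3M)$.

In both cases the conditional expectation of $\sum_{r<n}\rho_r$ is at least $cM^{\alpha-2}$. By Proposition 2.1 and (6.3),

$$\Delta\ge cM^{-\alpha-1}M^{\alpha-2}=cM^{-3}.\qquad∎$$

Theorems 5.2 and 6.1 together give the main result.

**Theorem 6.2 (Exact order of the cost of finite memory).** *Let $\alpha>0$ and $q(k)=\Gamma(k+\alpha)/\Gamma(k)$. There are constants $0<c\le C<\infty$, depending only on $\alpha$, such that for every $m\ge1$,*

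$$V+\frac{c}{m^3}\le\liminf_{n\to\infty}W_n(m)\le\limsup_{n\to\infty}V_n(m)\le V+\frac{C}{m^3},$$

*where*

$$V=\Gamma(1+\alpha)\prod_{j\ge1}\Bigl(1+\frac{\alpha+1}{j}\Bigr)^{\alpha/(j+\alpha)}.$$

*In particular, with or without notes, the least number of cells which gives a limiting expected rank of at most $3.8695\ldots+\varepsilon$ is of exact order $\varepsilon^{-1/3}$ as $\varepsilon\downarrow0$.*

**Remark 6.3.** The theorem determines the order of the excess risk. It does not identify a sharp constant in front of $m^{-3}$, or the exact limiting risk for a given $m\ge2$.
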